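\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{block}[equation]{}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
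\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IC}{IC}
\renewcommand{\epsilon}{\varepsilon}

\title{On the bi-Lipschitz invariance of the Euler obstruction
and of characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the question whether MacPherson's local Euler obstruction is a
bi-Lipschitz invariant of complex analytic sets. Its parity is invariant,
for arbitrary singularities of any dimension and codimension. The integer
itself is invariant in dimension at most two, whereas in every higher
dimension the modulus $2$ cannot be replaced by a larger one. More
generally, bi-Lipschitz homeomorphisms preserve the characteristic cycles
of constructible functions modulo $2$.

We also prove that the sum of the Euler characteristics of the complex
links of all codimensions is a bi-Lipschitz invariant. In dimension at
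least three, this sum and the parity of its first term generate all
invariants which are additive in these Euler characteristics. The proofs
combine a formula of A'Campo type with the Fourier transform of
intersection complexes over the field with two elements.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $(X,0)\subset(\C^N,0)$ be a reduced complex analytic germ of pure
dimension $n$. Its \emph{local Euler obstruction} $\Eu_X$ is the
constructible function introduced by MacPherson \cite{Mac} in his
construction of Chern classes of singular varieties. If $m_k(X)$ is the
multiplicity of a generic polar variety of codimension $k$, so that
$m_0(X)$ is the multiplicity of $X$, then by L\^e and Teissier \cite{LT}
\[
  \Eu_X(0)=\sum_{k=0}^{n-1}(-1)^k m_k(X).
\]
These numbers are defined through tangent spaces, on which a bi-Lipschitz
homeomorphism does not act. Here, and in what follows, \emph{bi-Lipschitz}
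refers to the outer metric. The homeomorphisms are not assumed to be
subanalytic, or to extend to the ambient space.

The multiplicity is a bi-Lipschitz invariant for $n\le2$, by Fern\'andez de
Bobadilla, Fernandes and Sampaio \cite{BFS}, and for normal surfaces
Neumann and Pichon \cite{NP} also recover $m_1$. For $n\geq3$ the
multiplicity is not invariant, by Birbrair, Fernandes, Sampaio and
Verbitsky \cite{BFSV}. The bi-Lipschitz invariance of the Euler obstruction
is studied as an open question by Araujo, Dalbelo and da Silva \cite{ADS},
who prove it for certain isolated hypersurface singularities, under
nondegeneracy conditions. A failure over $\Z$ can be read off from the
cones in \cite{BFSV}. Our main result is that a positive answer
nevertheless holds modulo $2$, with no hypothesis on the singularity.
\end{block}

\begin{thmA}[\ref{thm:eu}, \ref{cor:surfaces}, \ref{ex:K3}]\label{A}
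Let $\varphi:(X,0)\to(X',0)$ be a bi-Lipschitz homeomorphism between germs
of pure dimension $n$. Then
\[
  \Eu_X\equiv\Eu_{X'}\circ\,\varphi\pmod 2 .
\]
For $n\le2$ equality holds. For every $n\geq3$ there are bi-Lipschitz
homeomorphic complete intersections of dimension $n$ with Euler
obstructions $28$ and $30$.
\end{thmA}

\begin{rem}
The parity is not a topological invariant, nor an invariant of the inner
metric. The cusp $y^2=x^3$ has Euler obstruction $2$, and is inner
bi-Lipschitz equivalent to a line.
\end{rem}

\begin{block}
A constructible function germ has a unique expansion
$\alpha=\sum_Z e_Z(\alpha)\Eu_Z$, where $Z$ runs through irreducible
analytic germs. Its \emph{characteristic cycle} is the Lagrangian cycle
$\sum_Z(-1)^{\dim Z}e_Z(\alpha)[T^*_Z\C^N]$. Even for $\alpha=\one_X$, it
is not clear a priori that a bi-Lipschitz homeomorphism takes the germs $Z$
occurring here to analytic sets. We show that it does so whenever the
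coefficient is odd, and deduce the congruence in Theorem~\ref{A} from this.
\end{block}

\begin{thmA}[\ref{thm:cc}]\label{B}
Let $\varphi:(X,0)\to(X',0)$ be a bi-Lipschitz homeomorphism of complex
analytic germs, and let $\alpha,\alpha'$ be constructible functions with
$\alpha=\alpha'\circ\varphi$. Then $Z\mapsto\varphi(Z)$ is a bijection from
the irreducible germs with $e_Z(\alpha)$ odd to the irreducible germs $Z'$
with $e_{Z'}(\alpha')$ odd.
\end{thmA}

\begin{block}
For $j=1,\ldots,n$, let $\sigma_j(X)$ be the Euler characteristic of the
complex link of codimension $j$, that is, of the intersection of a small
representative of $X$ with a generic affine space of codimension $j$ passing
near $0$. These are the \emph{polar invariants} of \cite{CM}. The last one,
$\sigma_n(X)$, is the multiplicity. We determine exactly which combinations
of them are preserved.
\end{block}

\begin{thmA}[\ref{thm:sigma}, \ref{thm:only}]\label{C}
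The integer $\sigma_1(X)+\cdots+\sigma_n(X)$ and the parity of
$\sigma_1(X)$ are bi-Lipschitz invariants. Conversely, let $n\geq3$, and let
$\lambda$ be a homomorphism from $\Z^n$ to an Abelian group such that
$\lambda(\sigma_1(X),\ldots,\sigma_n(X))$ is a bi-Lipschitz invariant of
germs of pure dimension $n$. Then $\lambda$ factors through these two
invariants.
\end{thmA}

\begin{thmA}[\ref{cor:polar}, \ref{thm:onlypolar}]\label{D}
\leavevmode
\begin{enumerate}
\item The parities of $m_0+m_2+m_4+\cdots$ and of $m_1+m_3+m_5+\cdots$ are
bi-Lipschitz invariants of pure dimensional germs.
\item For $n\geq3$, a rational linear combination of $m_0,\ldots,m_{n-1}$
is a bi-Lipschitz invariant of isolated singularities of pure dimension $n$
if and only if it is a multiple of
\[
  \sum_{k=0}^{n-1}(-1)^k(n-k)\,m_k .
\]
\item For $n\geq4$, no nonzero rational linear combination is a
bi-Lipschitz invariant of all germs of pure dimension $n$.
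\end{enumerate}
\end{thmA}

\begin{block}
Section~\ref{s:functions} contains notation and standard facts on
constructible functions.

In Section~\ref{s:sp} we compute the polar invariants on a resolution, and
express them through the specialization to the tangent cone. We then show
that a bi-Lipschitz homeomorphism preserves this specialization up to a
homeomorphism, which need not respect the $\C^*$-action.

Section~\ref{s:cones} identifies what such a homeomorphism does preserve.
Here we use intersection complexes, once over $\Q$ and once over $\F_2$.
The key statement is Proposition~\ref{prop:parity}.

The invariance results are proved in Section~\ref{s:inv}, and the examples
which show that they are sharp are given in Section~\ref{s:ex}.
\end{block}

\section{Constructible functions and polar invariants}\label{s:functions}

\begin{block}
A \emph{constructible function} on $(\C^N,0)$ is a finite $\Z$-linear
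combination of indicator functions $\one_W$ of analytic germs. Functions on
a subgerm are extended by zero. A \emph{cone} is a nonempty
$\C^*$-invariant algebraic subset of $\C^N$, and a \emph{conic function} is
a finite $\Z$-linear combination of indicator functions of cones. It
induces a constructible function on $\PP^{N-1}$, denoted by the same
symbol. All integrals are taken with respect to the compactly supported
Euler characteristic, and $B(x,\epsilon)$ is a closed ball.

If $g$ is holomorphic and $g(x)=0$, the nearby cycle function of $\alpha$ is
given by
\[
  \psi_g\alpha(x)=\int_{B(x,\epsilon)\cap g^{-1}(\delta)}\alpha\,d\chi,
  \qquad 0<|\delta|\ll\epsilon\ll1 .
\]
Let $\rho$ be a proper holomorphic map from a manifold $M$, and set
$\rho_*\one_M(x)=\chi(\rho^{-1}(x))$. If the divisor $\sum n_iE_i$ of
$g\circ\rho$ has simple normal crossings, then A'Campo's formula \cite{AC}
reads
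\begin{equation}\label{eq:acampo}
  \psi_g(\rho_*\one_M)(x)=\sum_i n_i\,\chi\bigl(E_i^\circ\cap\rho^{-1}(x)\bigr),
  \qquad E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j .
\end{equation}
Indeed, nearby cycles commute with proper direct images, and the Milnor
fiber of a monomial involving at least two variables has Euler
characteristic zero.
\end{block}

\begin{definition}
Let $x_1,\ldots,x_N$ be generic linear coordinates, and set $H_0=\C^N$ and
$H_j=\{x_1=\cdots=x_j=0\}$. The \emph{polar invariants} of a constructible
function $\alpha$ are
\[
  \sigma_j(\alpha)=\psi_{x_j}\bigl(\alpha|_{H_{j-1}}\bigr)(0),
  \qquad j=1,\ldots,N .
\]
We write $\sigma(\alpha)=\sum_j\sigma_j(\alpha)$ and
$\sigma_j(X)=\sigma_j(\one_X)$.
\end{definition}

\begin{block}\label{block:eu}
The numbers $\sigma_j(\alpha)$ are linear in $\alpha$, do not depend on
$\alpha(0)$, and vanish when $j$ exceeds the dimension of the support. We
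use the following properties of the Euler obstruction of a germ $X$ of pure
dimension $n$.
\begin{enumerate}
\item It equals $1$ at smooth points, is the sum of the Euler obstructions
of the irreducible components, and is unchanged by taking a product with
$\C$ \cite{Mac}.
\item If a submanifold $T$ is transverse to a Whitney stratification of
$X$, then $\Eu_X|_T=\Eu_{X\cap T}$; see e.g.\ \cite{PP}.
\item If $n>0$, then $\Eu_X(0)=\sigma_1(\Eu_X)$ \cite{BLS}.
\end{enumerate}
A generic hyperplane section has the same polar multiplicities
$m_0,\ldots,m_{n-2}$ as $X$ \cite{LT}. Applying (ii), (iii) and the formula
of L\^e and Teissier to $X\cap H_{j-1}$ therefore gives
\begin{equation}\label{eq:polar}
  \sigma_j(\Eu_X)=\sum_{k=0}^{n-j}(-1)^km_k(X),\qquad
  \sigma(\Eu_X)=\sum_{k=0}^{n-1}(-1)^k(n-k)\,m_k(X).
\end{equation}
\end{block}

\begin{definition}
A \emph{topological basis} for constructible functions assigns to every
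irreducible germ $Z\subset(\C^N,0)$ a constructible function $\beta_Z$,
vanishing outside $Z$ and equal to $1$ on a dense open subset of $Z$, in
such a way that $\beta_{Z'}\circ h=\beta_Z$ on $Z$ for every homeomorphism
$h:Z\to Z'$. A topological basis for conic functions is defined in the same
way, with irreducible cones in place of germs.
\end{definition}

\begin{lemma}\label{lem:basis}
In either setting, every function has a unique expansion
$\alpha=\sum a_Z\beta_Z$ in a given topological basis. Let $h$ be a
homeomorphism of $(\C^N,0)$, globally defined in the conic case, and let
$\alpha,\alpha'$ be constructible, respectively conic, with
$\alpha=\alpha'\circ h$. If $a_Z\neq0$, then $h(Z)$ is an irreducible germ,
respectively cone, of the same dimension as $Z$, and we have
$\alpha'=\sum a_Z\beta_{h(Z)}$.
\end{lemma}

\begin{proof}
A nontrivial combination of the $\beta_Z$ is nonzero at a generic point of
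a maximal $Z$ occurring in it, which gives uniqueness. The support $S$ of
$\alpha$, i.e.\ the closure of $\{\alpha\neq0\}$, is an analytic germ,
respectively a cone, unless $\alpha=0$. Let $Z$ be an irreducible component
of $S$, and $a$ the generic value of $\alpha$ on $Z$. The support of
$\alpha-a\beta_Z$ is strictly contained in $S$, so existence follows by
Noetherian induction.

The map $h$ takes $S$ to the support $S'$ of $\alpha'$. Homeomorphisms of
complex analytic sets take irreducible components to irreducible components
\cite[Lemma A.8]{GL}, so $h(Z)$ is a component of $S'$. Since two dense open
subsets of $Z$ meet, the generic value of $\alpha'$ on $h(Z)$ is $a$. We
have $\alpha-a\beta_Z=(\alpha'-a\beta_{h(Z)})\circ h$, and the same
induction finishes the proof.
\end{proof}

\section{Specialization to the tangent cone}\label{s:sp}

\begin{block}\label{block:sp}
In this section we pass from germs to cones. The \emph{specialization} of a
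constructible function $\alpha$, in the sense of Verdier \cite{VerSp}, is
the function on $\C^N$ given by
\[
  \Sp\alpha(v)=\psi_t\tilde\alpha(v,0),\qquad
  \tilde\alpha(x,t)=\alpha(tx).
\]
We write $\Sp_x\alpha$ for the same construction centered at a point $x$.
For an analytic germ $W$ we have
\[
  \Sp\one_W(v)=\chi\bigl(t^{-1}W\cap B(v,\epsilon)\bigr),
  \qquad 0<t\ll\epsilon\ll1 .
\]
In particular, $\Sp\alpha(0)=\alpha(0)$. These sets are Milnor fibers, and
have the following standard property \cite{Le}: if
$0<\epsilon_1<\epsilon_2$ are small enough, then
\begin{equation}\label{eq:nested}
  t^{-1}W\cap B(v,\epsilon_1)\hookrightarrow t^{-1}W\cap B(v,\epsilon_2)
\end{equation}
is a homotopy equivalence for all sufficiently small $t>0$. Indeed, for a
Whitney stratification satisfying Thom's condition for $t$, the spheres of
radii in $[\epsilon_1,\epsilon_2]$ are transverse to the strata of the
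special fiber, and so to those of nearby fibers.
\end{block}

\begin{prop}\label{prop:resolution}
The function $\Sp\alpha$ is conic, and
\begin{equation}\label{eq:sigmaj}
  \sigma_j(\alpha)=\int_{A_j}\Sp\alpha\,d\chi,\qquad
  A_j=\PP H_{j-1}\setminus\PP H_j .
\end{equation}
In particular,
\begin{equation}\label{eq:sigma}
  \sigma(\alpha)=\int_{\PP^{N-1}}\Sp\alpha\,d\chi,\qquad
  \sigma_1(\alpha)=\int_{\{x_1=1\}}\Sp\alpha\,d\chi .
\end{equation}
\end{prop}

\begin{proof}
For an irreducible germ $W$ of positive dimension, take a resolution
$\pi:M\to W$ on which the maximal ideal of the origin defines a simple
normal crossing divisor $\sum n_iD_i$. The functions $\pi_*\one_M$, along
with $\one_{\{0\}}$, generate all constructible functions, by induction on
the dimension of the support. The statement is clear for $\one_{\{0\}}$, so
let $\alpha=\pi_*\one_M$. Set $D=\bigcup D_i$, and let $p:M\to\PP^{N-1}$ be
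the holomorphic extension of $y\mapsto[\pi(y)]$.

Consider the $\C^*$-bundle over $M$
\[
  \mathcal M=\{(y,x)\in M\times(\C^N\setminus0)\mid[x]=p(y)\}.
\]
The equation $\pi(y)=tx$ defines a holomorphic function $t$ on
$\mathcal M$, whose divisor is the pullback of $\sum n_iD_i$. The map
$(y,x)\mapsto(x,t)$ is proper over a neighborhood of
$(\C^N\setminus0)\times0$. Its fiber over $(x,t)$ is $\pi^{-1}(tx)$ when
$t\neq0$, and $D\cap p^{-1}[x]$ when $t=0$. By \eqref{eq:acampo},
\begin{equation}\label{eq:spres}
  \Sp\alpha(v)=\sum_i n_i\,\chi\bigl(D_i^\circ\cap p^{-1}[v]\bigr),
  \qquad v\neq0 .
\end{equation}
As $D$ is compact, this is a constructible function of $[v]$, and so
$\Sp\alpha$ is conic by Chow's theorem.

By Bertini's theorem, $M_j=p^{-1}(\PP H_j)$ is smooth near $D$ and
transverse to its strata. Away from the origin we have
$\pi_*\one_{M_{j-1}}=\alpha|_{H_{j-1}}$. The divisor of $x_j\circ\pi$ on
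$M_{j-1}$ is $M_j+\sum n_i(D_i\cap M_{j-1})$. A second application of
\eqref{eq:acampo} gives
\[
  \sigma_j(\alpha)=\sum_i n_i\,\chi\bigl(D_i^\circ\cap p^{-1}(A_j)\bigr),
\]
which is the integral of \eqref{eq:spres} over $A_j$. Finally, the $A_j$
form a partition of $\PP^{N-1}$, and $A_1\cong\{x_1=1\}$.
\end{proof}

\begin{rem}
The hyperplanes disappear from the resolution formula once we sum over all
sections: $\sigma(\pi_*\one_M)=\sum n_i\chi(D_i^\circ)$. The same
cancellation is used by Sigur\dh sson for the alternating Jacobian polygon
of an isolated hypersurface singularity \cite[Theorem A]{Sig}. Note also
that a linear inclusion $\C^N\subset\C^{N'}$ only extends $\Sp\alpha$ by
zero, and so does not change the $\sigma_j(\alpha)$.
\end{rem}

\begin{definition}
Let $\Phi$ be a homeomorphism germ of $(\C^N,0)$. A \emph{tangent map} of
$\Phi$ is a bi-Lipschitz homeomorphism $\Psi$ of $\C^N$ such that, for some
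positive numbers $t_k\to0$, the maps $\Phi_k(x)=t_k^{-1}\Phi(t_kx)$ and their
inverses converge to $\Psi$ and $\Psi^{-1}$, uniformly on compact sets.
Tangent maps at other points are defined by translation.
\end{definition}

\begin{block}\label{block:extension}
We recall two constructions used by Sampaio \cite{Sam}. Let $\varphi$ be a
bi-Lipschitz homeomorphism from $X\subset\C^a$ to $X'\subset\C^b$. Extend
$\varphi$ and $\varphi^{-1}$ to Lipschitz maps $f:\C^a\to\C^b$ and
$g:\C^b\to\C^a$. Then
\[
  \Phi(x,y)=\bigl(x-g(y+f(x)),\;y+f(x)\bigr)
\]
is a composition of two Lipschitz shears, and satisfies
$\Phi(x,0)=(0,\varphi(x))$ for $x\in X$. Thus, after adding coordinates, we
may always assume that $\varphi$ is the restriction of a bi-Lipschitz
homeomorphism $\Phi$ of $\C^N$. By the Arzel\`a--Ascoli theorem, $\Phi$ has
a tangent map at every point.

For $X$ of pure dimension, the generic values of $\Sp\one_X$ on the
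components of the tangent cone are the relative multiplicities, whose
invariance is due to Fernandes and Sampaio \cite{FS}. We need all the
values.
\end{block}

\begin{prop}\label{prop:tangent}
Let $\Phi$ be a homeomorphism germ with a tangent map $\Psi$, and let
$\alpha,\alpha'$ be constructible functions with
$\alpha=\alpha'\circ\Phi$. Then $\Sp\alpha=(\Sp\alpha')\circ\Psi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basis}, applied to the basis $\one_Z$, we may assume that
$\alpha=\one_W$ and $\alpha'=\one_{W'}$, with $W'=\Phi(W)$. Fix $v\in\C^N$,
and set
\[
  F_k(r)=t_k^{-1}W\cap B(v,r),\qquad
  F'_k(r)=t_k^{-1}W'\cap B(\Psi(v),r).
\]
Let $L\geq1$ be a Lipschitz constant for $\Psi$ and $\Psi^{-1}$, set $c=2L$,
and fix a small $\epsilon>0$. For large $k$, the maps $\Phi_k^{\pm1}$ are
within $\epsilon$ of $\Psi^{\pm1}$ on the balls under consideration. They
therefore restrict to maps
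\[
  F_k(\epsilon)\xrightarrow{\ \Phi_k\ }F'_k(c\epsilon)
  \xrightarrow{\ \Phi_k^{-1}\ }F_k(c^2\epsilon)
  \xrightarrow{\ \Phi_k\ }F'_k(c^3\epsilon).
\]
Both compositions of two consecutive arrows are inclusions of the form
\eqref{eq:nested}. For large $k$, the middle arrow is thus surjective and
injective on homology. Its source and target have Euler characteristics
$\Sp\alpha'(\Psi(v))$ and $\Sp\alpha(v)$.
\end{proof}

\section{Intersection complexes of cones}\label{s:cones}

\begin{block}
In this section we show that the first integral in \eqref{eq:sigma}, and
the parity of the second, can be computed from stalks at the vertex. For a
field $k$ and an irreducible cone $C$ of dimension $d$, let $\IC_C(k)$ be
the intersection complex with constant coefficients, normalized to be
perverse. It is simple and Verdier self-dual \cite{BBD}. Set
\[
  \iota_C^k(x)=\sum_i(-1)^i\dim_k\mathcal H^{i-d}\bigl(\IC_C(k)\bigr)_x .
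\]
By the topological invariance of intersection complexes \cite{GM}, the
functions $\iota^k_C$ form a topological basis for conic functions.
\end{block}

\begin{prop}\label{prop:lefschetz}
Let $\beta,\beta'$ be conic functions, and $\Psi$ a homeomorphism of $\C^N$
fixing $0$, with $\beta=\beta'\circ\Psi$. Then
\[
  \int_{\PP^{N-1}}\beta\,d\chi=\int_{\PP^{N-1}}\beta'\,d\chi .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basis} we may assume that $\beta=\iota_C^\Q$ and
$\beta'=\iota^\Q_{\Psi(C)}$, with $d=\dim C>0$. The integral of $\beta$ is
the Euler characteristic of $IH^*(\PP C;\Q)$. For $0\le i<d$, let $p_i$ be
the dimension of the primitive part of $IH^i(\PP C;\Q)$. By the hard
Lefschetz theorem \cite{BBD}, each primitive class of degree $i$ generates
a string of length $d-i$, so
\[
  \int_{\PP^{N-1}}\iota_C^\Q\,d\chi=\sum_{i=0}^{d-1}(-1)^i(d-i)\,p_i .
\]
The same theorem and the Gysin sequence of $C\setminus0\to\PP C$ give
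\[
  p_i=\dim IH^i(C\setminus0;\Q),\qquad 0\le i<d .
\]
These numbers are the same for $C$ and $\Psi(C)$.
\end{proof}

\begin{rem}
For indicator functions of hypersurface cones this is known; see
\cite[\S2.2]{Sam4} and the work of Fernandes, Jelonek and Sampaio discussed
there.
\end{rem}

\begin{block}\label{block:fourier}
Let $V=\C^N$, and let $\mathcal P(V)$ be the category of perverse sheaves of
$\F_2$-vector spaces on $V$ whose cohomology sheaves are locally constant
on $\C^*$-orbits. The shifted Fourier--Sato transform
$\mathsf F(P)=P^\wedge[N]$ has the following properties; see
\cite[\S3.7, \S10.3]{KS}, and \cite{AHJR} for an account with modular
coefficients.
\begin{enumerate}
\item It is an equivalence $\mathcal P(V)\to\mathcal P(V^*)$, and takes the
skyscraper sheaf at $0$ to the constant perverse sheaf $\F_2[N]$.
\item If $\mathbb D$ denotes Verdier duality and $a(x)=-x$, then
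$\mathbb D\mathsf F(P)\cong\mathsf F(a^*\mathbb DP)$.
\item The stalk of $P^\wedge$ at $\ell\in V^*$ is
$R\Gamma_c(\{\operatorname{Re}\ell\le0\},P)$.
\end{enumerate}
The reason for working over $\F_2$ is the following lemma of Fong
\cite{Fong}, whose short proof we include.
\end{block}

\begin{lemma}\label{lem:fong}
A nontrivial, irreducible, self-dual representation $E$ of a group, finite
dimensional over $\F_2$, has even dimension.
\end{lemma}

\begin{proof}
Let $b$ be a nonzero invariant bilinear form on $E$. The form
$b(u,v)+b(v,u)$ is alternating. If it is zero, then $v\mapsto b(v,v)$ is an
invariant linear form. This linear form vanishes, since $E$ has no trivial
quotient, and so $b$ itself is alternating. In either case $E$ carries a
nonzero invariant alternating form, which is nondegenerate by
irreducibility.
\end{proof}

\begin{prop}\label{prop:parity}
Let $\beta=\sum_C b_C\,\iota_C^{\F_2}$ be a conic function, and $\ell$ a
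generic linear form. Then
\[
  \beta(0)-\int_{\{\ell=1\}}\beta\,d\chi\equiv b_{\{0\}}\pmod2 .
\]
\end{prop}

\begin{proof}
For $\beta=\one_{\{0\}}$ the left hand side is $1$. We must show that it is
even for $\beta=\iota_C^{\F_2}$ with $\dim C>0$. Set $P=\IC_C(\F_2)$.

The half space $\{\operatorname{Re}\ell\le0\}$ is the union of $\{\ell=0\}$
and a set which scalar multiplication identifies with
\[
  \{\ell=1\}\times\{z\in\C\mid z\neq0,\ \operatorname{Re}z\le0\}.
\]
The second factor has compactly supported Euler characteristic $-1$. The
integral of $\beta$ over $\{\ell=0\}$ is $\beta(0)$, because $\C^*$ acts
freely away from the origin. By \ref{block:fourier}(iii), the number in
question is therefore, up to sign, the Euler characteristic of the generic
stalk of $\mathsf F(P)$.

The perverse sheaf $\mathsf F(P)$ is simple, by \ref{block:fourier}(i). If
its support is a proper subset of $V^*$, then its generic stalk is zero.
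Otherwise it is the intermediate extension of an irreducible local system
$\mathcal L$ on a dense Zariski open subset of $V^*$, and we have to show
that $\mathcal L$ has even rank. Since $a^*\mathbb DP\cong P$, the local
system $\mathcal L$ is self-dual by \ref{block:fourier}(ii). If it were
trivial, then $\mathsf F(P)$ would be $\F_2[N]$, and $P$ would be supported
at the origin, contradicting $\dim C>0$. Thus Lemma~\ref{lem:fong} applies
to the monodromy representation of $\mathcal L$.
\end{proof}

\section{Invariance modulo two}\label{s:inv}

\begin{block}
We now prove the invariance statements from the introduction. The previous
sections control the coefficient of a point in a characteristic cycle. For
components of positive dimension there is a further difficulty, since a
bi-Lipschitz homeomorphism does not preserve normal slices. The following
numbers detect these components without reference to any slice.
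\end{block}

\begin{definition}
Let $\alpha$ be constructible near $x\in\C^N$, and write
$\Sp_x\alpha=\sum_Cb_C\,\iota_C^{\F_2}$. For $d\geq0$, set
\[
  c_d(\alpha,x)=\sum_{\dim C=d}b_C .
\]
\end{definition}

\begin{thm}\label{thm:sigma}
For any constructible function $\alpha$ on $(\C^N,0)$ we have
\begin{equation}\label{eq:c0}
  c_0(\alpha,0)\equiv\alpha(0)-\sigma_1(\alpha)\pmod2 .
\end{equation}
If $\alpha=\alpha'\circ\Phi$, where $\alpha'$ is constructible and $\Phi$ is
a homeomorphism germ with a tangent map, then $c_d(\alpha,0)=c_d(\alpha',0)$
for all $d$, and
\[
  \sigma(\alpha)=\sigma(\alpha'),\qquad
  \sigma_1(\alpha)\equiv\sigma_1(\alpha')\pmod2 .
\]
In particular, this holds when $\alpha$ and $\alpha'$ correspond under a
bi-Lipschitz homeomorphism of analytic germs.
\end{thm}

\begin{proof}
The congruence \eqref{eq:c0} follows from \eqref{eq:sigma} and
Proposition~\ref{prop:parity}. By Proposition~\ref{prop:tangent}, the two
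specializations correspond under a homeomorphism fixing $0$. Then
Lemma~\ref{lem:basis} gives the equality of the $c_d$, and hence the
congruence for $\sigma_1$. The equality for $\sigma$ follows from
\eqref{eq:sigma} and Proposition~\ref{prop:lefschetz}. For the last
assertion, use \ref{block:extension}.
\end{proof}

\begin{block}\label{block:strata}
Write $\alpha=\sum e_Z\Eu_Z$, a finite sum with nonzero coefficients. Take a
neighborhood of $0$ on which this identity holds, each $Z$ has pure
dimension, and distinct $Z$ of the same dimension meet in a smaller
dimension. Choose a complex analytic Whitney stratification of this
neighborhood such that each $Z$ is a union of strata and each $\Eu_Z$ is
constant on the strata.
\end{block}

\begin{lemma}\label{lem:strata}
If $x$ lies in a stratum $S$ of dimension $s$, then $c_d(\alpha,x)=0$ for
$d<s$, and
\[
  c_s(\alpha,x)\equiv\sum_{Z\ni x,\ \dim Z=s}e_Z\pmod 2 .
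\]
\end{lemma}

\begin{proof}
Take affine coordinates $\C^N=T\times\C^s$ in which $x=0$ and
$T_xS=0\times\C^s$. The stratification satisfies Verdier's condition (w)
\cite{Tei}. By \cite[\S4]{Ver}, the real coordinate vector fields
$\partial_1,\ldots,\partial_{2s}$ of $\C^s$ lift near $x$ to rugose vector
fields $\xi_1,\ldots,\xi_{2s}$ tangent to the strata, and composing their
flows, starting from $T$, gives a homeomorphism germ
\[
  \Theta:(T\times\C^s,0)\to(\C^N,0)
\]
which takes $(S'\cap T)\times\C^s$ to $S'$ for every stratum $S'$. We have
$\xi_i(0)=(0,\partial_i)$, and rugosity gives $\xi_i(z)=\xi_i(0)+O(|z|)$.
Each flow is followed for a time $O(|z|)$, so $\Theta(z)=z+O(|z|^2)$, and
similarly for $\Theta^{-1}$. Thus the identity is a tangent map of
$\Theta$.

Let $\gamma=\alpha|_T$, so that $\alpha\circ\Theta$ is the pullback of
$\gamma$ to $T\times\C^s$. Specialization commutes with this pullback, and
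the pullback of $\iota_C^{\F_2}$ is $\iota^{\F_2}_{C\times\C^s}$. By
Theorem~\ref{thm:sigma}, we find $c_d(\alpha,x)=0$ for $d<s$, and
\[
  c_s(\alpha,x)=c_0(\gamma,x)\equiv\gamma(x)-\sigma_1(\gamma)\pmod2 ,
\]
where $\sigma_1$ is taken at $x$. Near $x$, the slice $T$ is transverse to
the strata, so $\gamma=\sum_{Z\ni x}e_Z\Eu_{Z\cap T}$ by
\ref{block:eu}(ii). By \ref{block:eu}(iii), a term with $\dim Z>s$
contributes zero to $\gamma(x)-\sigma_1(\gamma)$. If $\dim Z=s$, then
$Z\cap T=\{x\}$, and the contribution is $e_Z$.
\end{proof}

\begin{thm}\label{thm:cc}
Let $\alpha=\alpha'\circ\varphi$ be as in Theorem~\ref{B}. Let $Z_d$ be the
union of the irreducible germs $Z$ of dimension $d$ with $e_Z(\alpha)$ odd,
and define $Z'_d$ similarly for $\alpha'$. Then $\varphi(Z_d)=Z'_d$ for all
$d$, and $\varphi$ induces a bijection between their irreducible
components.
\end{thm}

\begin{proof}
Extend $\varphi$ to $\Phi$ as in \ref{block:extension}, and work in a
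neighborhood as in \ref{block:strata}. Set
\[
  O_d=\{x\mid c_d(\alpha,x)\text{ is odd}\},
\]
and define $O'_d$ similarly. Theorem~\ref{thm:sigma}, applied at every
point, shows that $\Phi(O_d)=O'_d$ near $0$.

We claim that $Z_d$ is the closure of the set $R_d$ of points of $O_d$
having an open neighborhood in $O_d$ homeomorphic to $\R^{2d}$. Let $\Sigma$
be the union of the strata of dimension less than $d$, a closed set. By
Lemma~\ref{lem:strata},
\[
  O_d\setminus\Sigma=Z_d\setminus\Sigma .
\]
This set is a complex manifold of dimension $d$, dense in $Z_d$ and
contained in $R_d$. On the other hand, near a point outside $Z_d$, the set
$O_d$ is contained in $\Sigma$, which has topological dimension less than
$2d$. Hence $R_d\subset Z_d$, proving the claim.

The same description holds for $Z'_d$, and so $\Phi(Z_d)=Z'_d$. The
assertion on components follows from \cite[Lemma A.8]{GL}.
\end{proof}

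\begin{thm}\label{thm:eu}
If $\varphi:(X,0)\to(X',0)$ is a bi-Lipschitz homeomorphism of pure
dimensional germs, then $\Eu_X\equiv\Eu_{X'}\circ\,\varphi\pmod2$ near $0$.
\end{thm}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. By
\ref{block:eu}(i) we may assume that $X$ and $X'$ are irreducible. Then
$e_X(\one_X)=1$, and so
\[
  \Eu_X\equiv\one_X+\sum_Z\Eu_Z\pmod2 ,
\]
where $Z$ runs through the proper irreducible subgerms with $e_Z(\one_X)$
odd. By Theorem~\ref{thm:cc}, the corresponding sum for $X'$ runs through
the germs $\varphi(Z)$. The induction hypothesis applies to each
restriction $Z\to\varphi(Z)$.
\end{proof}

\begin{cor}\label{cor:polar}
Let $X,X'$ be bi-Lipschitz homeomorphic germs of pure dimension $n>0$.
\begin{enumerate}
\item Each of the sums $\sum_{k\text{ even}}m_k$ and
$\sum_{k\text{ odd}}m_k$ has the same parity for $X$ and $X'$.
\item If the singularities are isolated, then $\sum_k(-1)^k(n-k)m_k$ is the
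same for $X$ and $X'$.
\item If they are isolated hypersurface singularities, with sectional
Milnor numbers $\mu^{(i)}$, then $\sum_{i=1}^n(-1)^i\mu^{(i)}$ and the
parity of $\mu^{(n)}$ are the same for $X$ and $X'$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\alpha,\alpha'$ be the indicator functions of the sets where $\Eu_X$
and $\Eu_{X'}$ are odd. They correspond under the homeomorphism by
Theorem~\ref{thm:eu}, so
\[
  \sigma(\Eu_X)\equiv\sigma(\alpha)=\sigma(\alpha')
  \equiv\sigma(\Eu_{X'})\pmod2 .
\]
By \eqref{eq:polar}, this is the parity of one of the sums in (i). The two
sums add up to $\Eu_X(0)$ modulo $2$, which proves (i).

For an isolated singularity, $\Eu_X$ and $\one_X$ agree away from $0$, so
$\sigma(\Eu_X)=\sigma(\one_X)$. For an isolated hypersurface singularity,
the complex link of codimension $j$ is a Milnor fiber of $X\cap H_j$, so
$\sigma_j(X)=1+(-1)^{n-j}\mu^{(n+1-j)}$. Thus (ii) and (iii) follow from
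Theorem~\ref{thm:sigma}.
\end{proof}

\begin{cor}\label{cor:surfaces}
For germs of pure dimension $n\le2$, the Euler obstruction and all polar
multiplicities are bi-Lipschitz invariants.
\end{cor}

\begin{proof}
For a curve, $\Eu_X(0)=m_0(X)=\sigma(\one_X)$. Let $n=2$. The multiplicity
at each point is preserved, by \cite{BFS}. A point $x\neq0$ near the origin
lies in a Whitney stratum of positive dimension, and so $\Eu_X(x)$ is the
multiplicity of $X$ at $x$. Thus Theorem~\ref{thm:sigma} applies to the
functions $\Eu_X$ and $\Eu_{X'}$, once their values at the origin are
replaced by zero. By \eqref{eq:polar}, the number $2m_0-m_1$ is preserved,
and therefore so are $m_1$ and $\Eu_X(0)=m_0-m_1$.
\end{proof}

\section{Counterexamples and a question}\label{s:ex}

\begin{block}\label{block:links}
In this section we prove that the results above are sharp. As in
\cite{BFSV}, we use cones with diffeomorphic links. Let $X$ be the cone over
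a projective manifold $Y$ of dimension $n-1$, with hyperplane class $L$.
Denote by $\chi_j$ the Euler characteristic of a generic section of $Y$ of
codimension $j$. Since $\Sp\one_X=\one_X$, \eqref{eq:sigmaj} gives
\begin{equation}\label{eq:cone}
  \sigma_j(X)=\chi_{j-1}-\chi_j,\qquad \Eu_X(0)=\chi_0-\chi_1 .
\end{equation}
The link $K$ of $X$ is the circle bundle over $Y$ with Euler class $-L$. A
diffeomorphism between two links extends radially to a bi-Lipschitz
homeomorphism between the cones.

Suppose that $Y$ is a simply connected surface and that $L$ is primitive.
Then $K$ is simply connected, and the Gysin sequence shows that $H_2(K;\Z)$
is free of rank $b_2(Y)-1$. It also shows that $K$ is spin if and only if
$c_1(Y)$ is congruent to $0$ or to $L$ modulo $2$. By Barden's
classification \cite{Bar}, a closed simply connected $5$-manifold with free
second homology is determined up to diffeomorphism by its second Betti
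number and by whether it is spin.
\end{block}

\begin{example}\label{ex:K3}
Let $Y\subset\PP^3$ be a smooth quartic, and $Y'\subset\PP^4$ a smooth
intersection of a quadric and a cubic. These are K3 surfaces. Their
hyperplane classes have squares $4$ and $6$ in an even lattice, and so are
primitive. Both links are spin with second homology $\Z^{21}$. The cones
$X,X'$ are therefore bi-Lipschitz homeomorphic isolated complete
intersection singularities. We have $\chi_0=24$ and $\chi_1=-L^2$, so
\[
  \Eu_X(0)=28,\qquad\Eu_{X'}(0)=30 .
\]
Taking products with $\C^{n-3}$ completes the proof of Theorem~\ref{A}.
\end{example}

\begin{thm}\label{thm:only}
Let $n\geq3$. The differences $(\sigma_j(X)-\sigma_j(X'))_{j=1}^n$, for
bi-Lipschitz homeomorphic germs $X,X'$ of pure dimension $n$, generate the
group
\[
  \{(s_1,\ldots,s_n)\in\Z^n\mid s_1+\cdots+s_n=0,\ s_1\text{ even}\}.
\]
\end{thm}

\begin{proof}
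The differences lie in this group by Theorem~\ref{thm:sigma}. Identify a
vector $s$ with the polynomial $\sum s_jt^{j-1}$. The group then consists
of the polynomials $(t-1)q(t)$ with $\deg q\le n-2$ and $q(0)$ even.

First let $n=3$. For a cone over a surface, \eqref{eq:cone} gives
\[
  \sum_j\sigma_j(X)t^{j-1}=\chi_0+(t-1)(\chi_1+\chi_2t).
\]
Let $Y$ be the blow-up of $\PP^2$ at two points, and set
$L=aH-bE_1-cE_2$, where $H$ is the class of a line and $E_1,E_2$ are the
exceptional curves. This class is very ample if $b,c>0$ and $a>b+c$. By
adjunction, $\chi_2=a^2-b^2-c^2$ and $\chi_1=3a-b-c-\chi_2$. We take
\[
\begin{array}{c|ccc}
  (a,b,c) & (4,1,1) & (4,2,1) & (6,2,1)\\ \hline
  \chi_1+\chi_2t & -4+14t & -2+11t & -16+31t
\end{array}
\]
These classes are primitive. None of them is congruent modulo $2$ to
$c_1(Y)\equiv H+E_1+E_2$, so the links are not spin. By \ref{block:links},
the three cones are bi-Lipschitz homeomorphic. Subtracting the first column
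from the others gives $q=2-3t$ and $q=-12+17t$. These generate the same
group as $2$ and $t$, since $6(2-3t)+(-12+17t)=-t$.

For a cone $X$, a generic affine hyperplane section of $X\times\C$ is a
graph over $X$. Hence $\sigma_1(X\times\C)=1$ and
$\sigma_{j+1}(X\times\C)=\sigma_j(X)$. Replacing a pair of cones by their
products with $\C$ thus multiplies the difference by $t$. If
$W\subset\C^2$ is the union of the axes $W_1,W_2$, then
\[
  \one_{X\times W}=\one_{X\times W_1}+\one_{X\times W_2}-\one_{X\times0},
\]
so taking products with $W$ multiplies the difference by $2t-1$. Both
operations increase the dimension by one. As $t$ and $2t-1$ form a basis of
$\Z+\Z t$, the products of $n-3$ such factors generate all integral
polynomials of degree at most $n-3$. Multiplying these by $2$ and by $t$
gives generators for the required group of polynomials $q$.
\end{proof}

\begin{thm}\label{thm:onlypolar}
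Let $n\geq3$. A rational linear combination of $m_0,\ldots,m_{n-1}$ which is
a bi-Lipschitz invariant of normal isolated singularities of dimension $n$
is a multiple of $\sum_k(-1)^k(n-k)m_k$. For $n\geq4$, this sum is not a
bi-Lipschitz invariant of arbitrary germs of pure dimension $n$.
\end{thm}

\begin{proof}
Set $r=n-2$. For coprime positive integers $a,b$, consider the cone over
$\PP^1\times\PP^r$, embedded by the complete linear system of $\OO(a,b)$. It
is normal, and its link $K_{a,b}$ is one of the simply connected manifolds
studied by Wang and Ziller \cite{WZ}. Let $x,y$ be the hyperplane classes
of the two factors. By the Gysin sequence, the even cohomology of $K_{a,b}$
is
\[
  \Z[x,y]/(x^2,y^{r+1},ax+by)\cong\Z[u]/(b^2u^2,u^{r+1}),
\]
and its odd cohomology consists of a copy of $\Z$ in each of the degrees
$2r+1$ and $2r+3$. By Poincar\'e duality, the integral cohomology ring does
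not depend on $a$. Rationally it is that of $S^2\times S^{2r+1}$, so
$K_{a,b}$ is formal and its rational Pontryagin classes vanish. There are
only finitely many closed, simply connected, formal smooth manifolds of
dimension at least $5$ with given integral cohomology ring and rational
Pontryagin classes \cite{Sul,KT}. For every $b$ we can therefore find
$a\neq a'$ with $K_{a,b}$ diffeomorphic to $K_{a',b}$.

By adjunction, $\chi_j$ is the coefficient of $xy^r$ in
\[
  (1+2x)(1+y)^{r+1}\left(\frac{ax+by}{1+ax+by}\right)^j .
\]
For $1\le j\le r+1$, this is an affine function of $a$, whose slope $w_j(b)$
is the coefficient of $y^r$ in
\[
  j\,(1+y)^{r+1}(by)^{j-1}(1+by)^{-j-1}.
\]
Thus $w_j$ is a polynomial in $b$ with lowest term
$j\binom{r+1}{j}b^{j-1}$. In particular, $w_1,\ldots,w_{n-1}$ are linearly
independent.

By \eqref{eq:polar} and \eqref{eq:cone}, the vectors
$(m_0,\ldots,m_{n-1})$ and $(\chi_0,\ldots,\chi_{n-1})$ are related by a
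fixed invertible linear map, and $\chi_0=\sum_k(-1)^k(n-k)m_k$. Write the
given invariant as $\sum_j\lambda_j\chi_j$. Comparing $a$ with $a'$, we find
$\sum_{j\geq1}\lambda_jw_j(b)=0$ for every $b>0$, and so $\lambda_j=0$ for
$j\geq1$.

For the last assertion, let $X$ be one of the two cones in
Example~\ref{ex:K3}. The polar multiplicities of $X\times\C^{n-3}$ are those
of $X$, followed by zeros. The sum in question is then
$24+(n-3)\Eu_X(0)$, which takes different values for the two cones when
$n\geq4$.
\end{proof}

\begin{block}
The positive results of this paper apply to hypersurfaces, but our examples
do not show that they are sharp within that class. In Example~\ref{ex:K3},
only one of the two germs is a hypersurface. We leave the following
question open. It is the analog for the Euler obstruction of the metric
Zariski multiplicity conjecture, for which see \cite{Sam4}.
\end{block}

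\begin{question}
Suppose that a bi-Lipschitz homeomorphism of $(\C^{n+1},0)$ takes one
hypersurface germ to another. Their Euler obstructions differ by an even
integer, by Theorem~\ref{A}. Is this integer always zero?
\end{question}

\begin{thebibliography}{AHJR14}

\bibitem[A'C75]{AC} N.~A'Campo, La fonction z\^eta d'une monodromie,
\emph{Comment. Math. Helv.} 50 (1975), 233--248.

\bibitem[AHJR14]{AHJR} P.~Achar, A.~Henderson, D.~Juteau and S.~Riche, Weyl
group actions on the Springer sheaf, \emph{Proc. Lond. Math. Soc.} 108
(2014), 1501--1528.

\bibitem[ADS25]{ADS} A.~S.~Araujo, T.~M.~Dalbelo and T.~da Silva,
Bi-Lipschitz invariants in singularity theory: \L ojasiewicz exponent and
Euler obstruction, arXiv:2512.01935.

\bibitem[Bar65]{Bar} D.~Barden, Simply connected five-manifolds,
\emph{Ann. of Math.} 82 (1965), 365--385.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux
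pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[BFSV20]{BFSV} L.~Birbrair, A.~Fernandes, J.~E.~Sampaio and
M.~Verbitsky, Multiplicity of singularities is not a bi-Lipschitz
invariant, \emph{Math. Ann.} 377 (2020), 115--121.

\bibitem[BLS00]{BLS} J.-P.~Brasselet, L\^e D.~T. and J.~Seade, Euler
obstruction and indices of vector fields, \emph{Topology} 39 (2000),
1193--1208.

\bibitem[CM08]{CM} G.~Comte and M.~Merle, \'Equisingularit\'e r\'eelle II:
invariants locaux et conditions de r\'egularit\'e, \emph{Ann. Sci. \'Ec.
Norm. Sup\'er.} 41 (2008), 221--269.

\bibitem[FS16]{FS} A.~Fernandes and J.~E.~Sampaio, Multiplicity of analytic
hypersurface singularities under bi-Lipschitz homeomorphisms,
\emph{J. Topol.} 9 (2016), 927--933.

\bibitem[FFS18]{BFS} J.~Fern\'andez de Bobadilla, A.~Fernandes and
J.~E.~Sampaio, Multiplicity and degree as bi-Lipschitz invariants for
complex sets, \emph{J. Topol.} 11 (2018), 958--966.

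\bibitem[Fon74]{Fong} P.~Fong, On decomposition numbers of $J_1$ and
$R(q)$, \emph{Symposia Mathematica} XIII, Academic Press, 1974, 415--422.

\bibitem[GL83]{GL} Y.-N.~Gau and J.~Lipman, Differential invariance of
multiplicity on analytic varieties, \emph{Invent. Math.} 73 (1983),
165--188.

\bibitem[GM83]{GM} M.~Goresky and R.~MacPherson, Intersection homology II,
\emph{Invent. Math.} 72 (1983), 77--129.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
manifolds}, Springer, 1990.

\bibitem[KT91]{KT} M.~Kreck and G.~Triantafillou, On the classification of
manifolds up to finite ambiguity, \emph{Canad. J. Math.} 43 (1991),
356--370.

\bibitem[L\^e77]{Le} L\^e D.~T., Some remarks on relative monodromy, in
\emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff,
1977, 397--403.

\bibitem[LT81]{LT} L\^e D.~T. and B.~Teissier, Vari\'et\'es polaires locales
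et classes de Chern des vari\'et\'es singuli\`eres, \emph{Ann. of Math.} 114
(1981), 457--491.

\bibitem[Mac74]{Mac} R.~MacPherson, Chern classes for singular algebraic
varieties, \emph{Ann. of Math.} 100 (1974), 423--432.

\bibitem[NP12]{NP} W.~D.~Neumann and A.~Pichon, Lipschitz geometry of
complex surfaces: analytic invariants and equisingularity,
arXiv:1211.4897.

\bibitem[PP95]{PP} A.~Parusi\'nski and P.~Pragacz,
Chern--Schwartz--MacPherson classes and the Euler characteristic of
degeneracy loci and special divisors, \emph{J. Amer. Math. Soc.} 8 (1995),
793--817.

\bibitem[Sam16]{Sam} J.~E.~Sampaio, Bi-Lipschitz homeomorphic subanalytic
sets have bi-Lipschitz homeomorphic tangent cones, \emph{Selecta Math.} 22
(2016), 553--559.

\bibitem[Sam26]{Sam4} J.~E.~Sampaio, The metric Zariski multiplicity
conjecture in dimension 4, arXiv:2610.41954.

\bibitem[Sig25]{Sig} B.~Sigur\dh sson, On the Jacobian polygon and
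\L ojasiewicz exponent of isolated complex hypersurface singularities,
arXiv:2509.06150.

\bibitem[Sul77]{Sul} D.~Sullivan, Infinitesimal computations in topology,
\emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

\bibitem[Tei82]{Tei} B.~Teissier, Vari\'et\'es polaires II, in
\emph{Algebraic geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961,
Springer, 1982, 314--491.

\bibitem[Ver76]{Ver} J.-L.~Verdier, Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard, \emph{Invent. Math.} 36 (1976), 295--312.

\bibitem[Ver83]{VerSp} J.-L.~Verdier, Sp\'ecialisation de faisceaux et
monodromie mod\'er\'ee, \emph{Ast\'erisque} 101--102 (1983), 332--364.

\bibitem[WZ90]{WZ} M.~Y.~Wang and W.~Ziller, Einstein metrics on principal
torus bundles, \emph{J. Differential Geom.} 31 (1990), 215--248.

\end{thebibliography}
\end{document}
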